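\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\title{Sparse convex combinations in Euclidean space:\\
the B\'ar\'any--F\"uredi conjecture and its extremal sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P$ be a finite subset of the Euclidean unit ball of $\R^d$ and let
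$1\le k\le d$. Every point of $\conv P$ lies within distance
$\sqrt{(d+1-k)/(dk)}$ of a convex combination of $k$ points of $P$.
This proves, for all $d$ and $k$, the conjecture of B\'ar\'any and
F\"uredi on covering a simplex by cylinders over its faces. Tinarrage
recently obtained the range $k\le\lceil(d+1)/2\rceil$. For $k\ge2$ the
bound is attained only at the center of a regular simplex inscribed in
the unit sphere. We also find an unbiased $k$-sparse rounding law whose
covariance is an explicit multiple of the multinomial covariance, which
extends the variance formula of Rao, Hartley and Cochran to all sample
sizes. The same constant is sharp in spherical and hyperbolic space and
in a Tverberg-type theorem. The method is to require, at every point, the
contact identity that Tinarrage and Pinasco obtain at an extremal
configuration.
\end{abstract}

\section{Introduction}

By Carath\'eodory's theorem, a point in the convex hull of a set
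$P\subset\R^d$ is a convex combination of $d+1$ points of $P$. With fewer
points an error is unavoidable. Write $\conv_kP$ for the set of convex
combinations of at most $k$ points of $P$. If $P$ lies in the unit ball
$B_2^d$, Maurey's sampling argument \cite{pisier} shows that every point of
$\conv P$ is within $1/\sqrt k$ of $\conv_kP$; see also \cite{abmt}.

B\'ar\'any and F\"uredi \cite{bf} studied how this error depends on the
dimension, in their work on the hardness of computing volumes. The
\emph{cylinder} of radius $r$ over a face $F$ of a simplex consists of the
points $b+w$ with $b\in F$, $w$ orthogonal to $F$ and $\norm w\le r$. Their
argument covers every $d$-simplex in $B_2^d$ by cylinders of squared radius
$\sum_{j=k}^dj^{-2}$ over its faces with $k$ vertices. They conjectured that
the best radius is the one required by the regular simplex.

For $N\ge2$ and $1\le k\le N$ put
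\[
 \rho(N,k)=\sqrt{\frac{N-k}{k(N-1)}} .
\]
Let $\Delta(N)$ be the simplex of probability vectors in $\R^N$, and let
$\Delta_k(N)$ consist of those with at most $k$ nonzero coordinates. For the
vertices $u_1,\ldots,u_N$ of a centered regular simplex of circumradius one
and $y\in\Delta(N)$,
\begin{equation}\label{eq:regular}
 \Bigl\|\sum_iy_iu_i\Bigr\|^2=\frac{N\norm y^2-1}{N-1}.
\end{equation}
The least value of $\norm y^2$ on $\Delta_k(N)$ is $1/k$, so the conjectured
radius is $\rho(d+1,k)$.

The case $k=d$ is Euler's inequality between the inradius and the
circumradius. Tinarrage \cite{tinarrage} determined the optimal error for
averages of $k$ points with equal weights, repetitions allowed, and deduced
some cases of the conjecture. His constant equals $\rho(d+1,k)$ for
$k\le\lceil(d+1)/2\rceil$. Beyond that range it is larger, and it is sharp,
so equal weights cannot give the remaining cases. We prove the whole
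conjecture and find the equality cases.

\begin{theorem}\label{th:main}
Let $1\le k\le d$, let $P\subset B_2^d$ be finite, and let $a\in\conv P$.

\medskip
\noindent\textup{(i)} We have
\[
 \dist(a,\conv_kP)^2\le\frac{d+1-k}{dk}\,\bigl(1-\norm a^2\bigr).
\]
Every $d$-simplex in $B_2^d$ is covered by the cylinders of radius
$\rho(d+1,k)$ over its faces with $k$ vertices.

\medskip
\noindent\textup{(ii)} Let $k\ge2$. Then $\dist(a,\conv_kP)=\rho(d+1,k)$ if
and only if $a=0$ and $P$ is the vertex set of a regular $d$-simplex
inscribed in the unit sphere.
\end{theorem}

The proof gives more: the radius of the ball can be replaced by a mean
distance from $a$ (Theorem~\ref{th:mean}). There is also a probabilistic
version, in which the coefficients are rounded without looking at the points.

\begin{theorem}\label{th:law}
Let $N\ge2$, $1\le k\le N$ and $x\in\Delta(N)$. There is a random vector $y$
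taking finitely many values in $\Delta_k(N)$ such that
\begin{equation}\label{eq:law}
 \E y=x,\qquad \E(y-x)(y-x)^\top=t\,\bigl(\diag x-xx^\top\bigr),
\end{equation}
with $t=\rho(N,k)^2$. If $x=\one/N$, no smaller $t$ is possible. If
$2\le k<N$ and $x\ne\one/N$, some smaller $t$ is possible.
\end{theorem}

\subsection*{Idea of the proof}
\emph{The contact identity.} Pinasco \cite{pinasco}, following the
variational strategy of Tinarrage \cite{tinarrage}, bounds the error of
rounding with a fixed cardinality by examining a worst configuration.
Separation provides a law on the best choices, and equilibrium forces its
covariance to be $t(\diag\theta-\theta\theta^\top)$ for some probability
vector $\theta$. In those papers the identity is a property of the maximizer.
We take it as the statement to be proved at every point, with $\theta=x$.
This is \eqref{eq:law}.

\emph{Separation.} A law satisfying \eqref{eq:law} exists precisely when a
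certain linear inequality holds for all quadratic forms that are nonnegative
on $\Delta_k(N)$. This class of forms is invariant under positive rescaling
of the coordinates. The Euclidean formulation hides that symmetry, and it
allows us to make all diagonal entries equal to one.

\emph{Equilibrium.} After this normalization, take a worst point among those
with at most $j$ nonzero coordinates. Its equilibrium equations determine
exactly what is lost when one coordinate is deleted. Deleting the smallest
one costs at most a factor $1-(j-1)^{-2}$, and the product of these factors
is $1-\rho(N,k)^2$. A triangle inequality in the plane, as in \cite{pinasco},
converts the result into a distance bound. Equality in the first deletion
identifies the regular simplex.

\medskip
Two further ingredients have earlier sources. Descending through the faces
one dimension at a time is the method of \cite{bf}, where the losses are
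added. Deleting the lightest point of an optimal combination is a standard
device for coresets \cite{clarkson}. It is the rescaling that makes these
steps sharp at an arbitrary point of an arbitrary simplex.

When $k$ divides $N$, the identity \eqref{eq:law} with $t=\rho(N,k)^2$ is
realized by the random-group sampling scheme of Rao, Hartley and Cochran
\cite{rhc}. For other $k$ their scheme has a larger constant; see
Remark~\ref{rem:rhc}.

\section{Preliminaries}

We shall use that $\rho(N,k)$ is nondecreasing in $N$, and strictly
increasing if $k\ge2$. For $2\le k\le N$ put
\begin{equation}\label{eq:c}
 c(N,k)=\frac{\rho(N,k)^2}{1-\rho(N,k)^2}=\frac{N-k}{N(k-1)} .
\end{equation}
This is also strictly increasing in $N$.

\subsection{Nearest faces}

The first lemma reduces the covering by cylinders to a distance estimate.

\begin{lemma}\label{lem:cyl}
Let $P$ be the vertex set of a $d$-simplex, $1\le k\le d$ and $a\in\conv P$.
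Then $a$ lies in the cylinder of radius $\dist(a,\conv_kP)$ over some face
with $k$ vertices.
\end{lemma}

\begin{proof}
Let $b$ be a point of $\conv_kP$ nearest to $a$, and let $F$ be the face
containing $b$ in its relative interior. If $F$ has $k$ vertices, minimality
shows that $a-b$ is orthogonal to $F$, and we are done. Otherwise the segment
from $b$ to any $v\in P$ lies in $\conv_kP$, so $\ip{a-b}{v-b}\le0$.
Averaging with the barycentric coordinates of $a$ gives $a=b$. Any face with
$k$ vertices that contains $F$ then works.
\end{proof}

\subsection{A separation principle}

Call a real symmetric $N\times N$ matrix $A$ \emph{$k$-copositive} if
$y^\top Ay\ge0$ for every nonnegative vector $y$ with at most $k$ nonzero
coordinates.

\begin{lemma}\label{lem:sep}
Let $M$ be symmetric with $\one^\top M\one=1$. Suppose that $\tr(AM)\ge0$
for every $k$-copositive $A$. Then there is a random vector $y$ taking
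finitely many values in $\Delta_k(N)$ with $\E yy^\top=M$ and $\E y=M\one$.
\end{lemma}

\begin{proof}
The convex hull of $\{yy^\top:y\in\Delta_k(N)\}$ is compact. If it does not
contain $M$, there are a symmetric matrix $A_0$ and a number $\gamma$ with
$\tr(A_0M)<\gamma\le y^\top A_0y$ for all $y\in\Delta_k(N)$. Then
$A=A_0-\gamma\one\one^\top$ is $k$-copositive and $\tr(AM)<0$, contrary to
the hypothesis. Hence $M=\E yy^\top$. Applying both sides to $\one$ gives the
mean.
\end{proof}

\section{The inequality for quadratic forms}\label{sec:key}

\begin{theorem}\label{th:key}
Let $2\le k\le N$, let $A$ be $k$-copositive, and let $x\in\R^N$ be
nonnegative. Then
\begin{equation}\label{eq:key}
 x^\top Ax\ \ge\ -c(N,k)\Bigl(\sum_ix_i\sqrt{A_{ii}}\Bigr)^2 .
\end{equation}
If equality holds and $x^\top Ax<0$, then the numbers $x_i\sqrt{A_{ii}}$ are
positive and all equal, and $A_{il}=-\sqrt{A_{ii}A_{ll}}/(k-1)$ for $i\ne l$.
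\end{theorem}

Section~\ref{ss:red} normalizes the diagonal, Section~\ref{ss:eq} records the
equilibrium at a worst point, Section~\ref{ss:del} proves \eqref{eq:key}, and
Section~\ref{ss:equality} analyzes equality.

\subsection{Initial reductions}\label{ss:red}
The diagonal of $A$ is nonnegative, and we may assume $x^\top Ax<0$. If
$A_{ii}=0$, evaluating the form at $e_i+se_l$ and letting $s\downarrow0$
gives
\begin{equation}\label{eq:row}
 A_{il}\ge0\quad\text{for every }l .
\end{equation}
Let $I=\{i:x_iA_{ii}>0\}$. By \eqref{eq:row}, setting the coordinates of $x$
outside $I$ to zero does not increase $x^\top Ax$. It does not change the sum
in \eqref{eq:key} either. In particular $|I|>k$. If $|I|<N$, the inequality
for the submatrix indexed by $I$ implies \eqref{eq:key} with strict
inequality, because $c(|I|,k)<c(N,k)$. So we may assume that $N>k$ and that
all $x_i$ and $A_{ii}$ are positive.

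Put
\[
 B_{il}=\frac{A_{il}}{\sqrt{A_{ii}A_{ll}}},\qquad
 w_i=\frac{x_i\sqrt{A_{ii}}}{\sum_lx_l\sqrt{A_{ll}}} .
\]
The matrix $B$ is $k$-copositive with unit diagonal, and $w\in\Delta(N)$ has
positive coordinates. Inequality \eqref{eq:key} now reads
$w^\top Bw\ge-c(N,k)$.

\subsection{Equilibrium}\label{ss:eq}
For $1\le j\le N$ let
\[
 f_j=\min_{z\in\Delta_j(N)}z^\top Bz .
\]
Then $f_j\le1$ for all $j$, and $f_k\ge0$. Let $z$ attain $f_j$ and let $S$
be its support. For $i,l\in S$, a short step from $z$ in either of the
directions $\pm(e_i-e_l)$ stays in $\Delta_j(N)$. Hence $(Bz)_i=(Bz)_l$, and
averaging with the weights $z_i$ gives
\begin{equation}\label{eq:equil}
 (Bz)_i=f_j\qquad(i\in S).
\end{equation}

\subsection{Deleting a coordinate}\label{ss:del}
Suppose that $k<j\le N$ and $|S|=j$. For $i\in S$ put
$z^{(i)}=(z-z_ie_i)/(1-z_i)\in\Delta_{j-1}(N)$. By \eqref{eq:equil} and
$B_{ii}=1$,
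\begin{equation}\label{eq:delete}
 (z^{(i)})^\top Bz^{(i)}=\frac{f_j-2z_if_j+z_i^2}{(1-z_i)^2}
 =f_j+(1-f_j)\Bigl(\frac{z_i}{1-z_i}\Bigr)^2 .
\end{equation}
Some $i\in S$ has $z_i\le1/j$, that is, $z_i/(1-z_i)\le1/(j-1)$. Therefore
\begin{equation}\label{eq:step}
 1-f_{j-1}\ \ge\ \Bigl(1-\frac1{(j-1)^2}\Bigr)(1-f_j).
\end{equation}
If $|S|<j$, then $f_{j-1}=f_j$, and \eqref{eq:step} holds as well. The
factors are positive and their product telescopes:
\[
 \prod_{j=k+1}^N\frac{j(j-2)}{(j-1)^2}=\frac{N(k-1)}{k(N-1)}=1-\rho(N,k)^2 .
\]
Consequently
\begin{equation}\label{eq:chain}
 1\ \ge\ 1-f_k\ \ge\ \bigl(1-\rho(N,k)^2\bigr)(1-f_N).
\end{equation}
By \eqref{eq:c} this means $f_N\ge-c(N,k)$, which proves \eqref{eq:key}.

\subsection{Equality}\label{ss:equality}
Suppose that $w^\top Bw=-c(N,k)$. Then $w$ attains $f_N$, and equality holds
in \eqref{eq:chain}. It therefore holds in each instance of \eqref{eq:step}.
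For $j=N$ this says
\[
 f_{N-1}=f_N+\frac{1-f_N}{(N-1)^2}.
\]
Compare this with \eqref{eq:delete} for $z=w$. Since $1-f_N>0$, we get
$w_i\ge1/N$ for every $i$. Thus $w=\one/N$, and every $w^{(i)}$ attains
$f_{N-1}$. For $l\ne i$, equation \eqref{eq:equil} for $w$ and for $w^{(i)}$
gives
\[
 \sum_hB_{lh}=Nf_N,\qquad \sum_{h\ne i}B_{lh}=(N-1)f_{N-1}.
\]
Subtracting, all off-diagonal entries of $B$ have a common value $\beta$.
Finally, $1+(N-1)\beta=-Nc(N,k)$ gives $\beta=-1/(k-1)$. The proof of
Theorem~\ref{th:key} is complete.

\begin{remark}
For $x\in\Delta(N)$, the Cauchy--Schwarz inequality gives
$(\sum_ix_i\sqrt{A_{ii}})^2\le\sum_ix_iA_{ii}$. With $\rho=\rho(N,k)$,
inequality \eqref{eq:key} therefore implies
\begin{equation}\label{eq:linear}
 (1-\rho^2)\,x^\top Ax+\rho^2\sum_ix_iA_{ii}\ \ge\ 0 .
\end{equation}
This is the linear inequality needed in Lemma~\ref{lem:sep}. The stronger
form \eqref{eq:key} is the one that is invariant under rescaling.
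\end{remark}

\section{The sharp bound and its consequences}

\begin{theorem}\label{th:mean}
Let $u_1,\ldots,u_N$ be points of a real Hilbert space, $N\ge2$, and let
$a=\sum_ix_iu_i$ with $x\in\Delta(N)$. For $1\le k\le N$,
\[
 \dist\bigl(a,\conv_k\{u_1,\ldots,u_N\}\bigr)\ \le\ \rho(N,k)\sum_ix_i\norm{u_i-a}.
\]
\end{theorem}

\begin{proof}
Let $\delta$ be the distance. The assertion is clear if $k=1$ or $\delta=0$,
so assume $2\le k<N$ and $\delta>0$. Put
\begin{equation}\label{eq:A}
 A_{il}=\ip{u_i-a}{u_l-a}-\delta^2 .
\end{equation}
For $y\in\Delta(N)$ we have $y^\top Ay=\norm{\sum_iy_iu_i-a}^2-\delta^2$.
Thus $A$ is $k$-copositive and $x^\top Ax=-\delta^2$. With
$\ell=\sum_ix_i\sqrt{A_{ii}}$, Theorem~\ref{th:key} gives
$\delta^2\le c(N,k)\ell^2$. By \eqref{eq:c} this is the first inequality in
\begin{equation}\label{eq:plane}
 \frac{\delta}{\rho(N,k)}\ \le\ \sqrt{\delta^2+\ell^2}
 =\Bigl\|\sum_ix_i\bigl(\delta,\sqrt{A_{ii}}\bigr)\Bigr\|
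 \ \le\ \sum_ix_i\norm{u_i-a}.
\end{equation}
The second is the triangle inequality in $\R^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(i)]
By Carath\'eodory's theorem, $a=\sum_{i=1}^Nx_iu_i$ with distinct $u_i\in P$,
$N\le d+1$, and $x\in\Delta(N)$ having positive coordinates. If $N\le k$ the
distance is zero. Otherwise Theorem~\ref{th:mean} and the Cauchy--Schwarz
inequality give
\begin{equation}\label{eq:main}
 \dist(a,\conv_kP)\le\rho(N,k)\sum_ix_i\norm{u_i-a}
 \le\rho(d+1,k)\Bigl(\sum_ix_i\norm{u_i}^2-\norm a^2\Bigr)^{1/2}.
\end{equation}
Since $\norm{u_i}\le1$, the distance bound follows. Lemma~\ref{lem:cyl} gives
the covering by cylinders.
\end{proof}

No convexity of the form was assumed in Section~\ref{sec:key}. We therefore
also obtain the exact cost of a sparsity constraint when an arbitrary
quadratic form is minimized on the simplex.

\begin{corollary}\label{cor:qp}
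Let $Q$ be a real symmetric $N\times N$ matrix, and let $m_k$ be the minimum
of $y^\top Qy$ on $\Delta_k(N)$. For $2\le k\le N$,
\[
 m_k-m_N\ \le\ \frac{N-k}{k(N-1)}\,\Bigl(\max_iQ_{ii}-m_N\Bigr),
\]
with equality for the identity matrix.
\end{corollary}

\begin{proof}
Apply \eqref{eq:linear} to $A=Q-m_k\one\one^\top$ and a point $x$ attaining
$m_N$. For the identity matrix, $m_k=1/k$.
\end{proof}

The bound with the constant $1/k$ is due to Bomze and de Klerk \cite{bdk}.
For $Q_{il}=-\norm{u_i-u_l}^2/2$, the number $-m_k$ is the largest squared
radius of a smallest ball enclosing $k$ of the points. In that case the
corollary recovers Henk's generalization of Jung's theorem \cite{henk}.

\section{Extremal sets}

\begin{proof}[Proof of Theorem~\ref{th:main}(ii)]
The regular simplex attains the bound, by \eqref{eq:regular}. Conversely,
suppose that $\dist(a,\conv_kP)=\rho(d+1,k)$. Consider \emph{any}
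representation $a=\sum_{i=1}^Nx_iu_i$ as a convex combination of $N\le d+1$
distinct points of $P$ with positive coefficients. The distance is positive,
so $N>k$, and equality holds throughout \eqref{eq:main}. Hence $N=d+1$,
$a=0$ and $\norm{u_i}=1$ for all $i$.

Equality also holds in \eqref{eq:plane}, and thus in Theorem~\ref{th:key} for
the matrix \eqref{eq:A}. The diagonal entries of this matrix all equal
$1-\delta^2$. It follows that the $x_i$ are equal and that the products
$\ip{u_i}{u_l}$, $i\ne l$, are equal. So $\sum_iu_i=0$, and the $u_i$ are the
vertices of a regular simplex inscribed in the unit sphere.

Fix one such simplex and suppose that $v\in P$ is not among its vertices. The
cones over its facets cover $\R^d$. Hence $-v=\sum_{i\ne h}\beta_iu_i$ for
some index $h$ and some $\beta_i\ge0$. This expresses the origin as a convex
combination, with positive coefficients, of $v$ and some of the $u_i$ with
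$i\ne h$. By the preceding paragraphs, that representation uses $d+1$ points
and their sum is zero. Therefore $v=-\sum_{i\ne h}u_i=u_h$, a contradiction.
\end{proof}

For $k=1$ the classification is different: every $P$ on the unit sphere with
$0\in\conv P$ is extremal.

\section{A common rounding law}

\begin{proof}[Proof of Theorem~\ref{th:law}]
For $k=1$, take $y=e_i$ with probability $x_i$. Let $k\ge2$ and
$\rho=\rho(N,k)$, and put
\[
 M_t=(1-t)\,xx^\top+t\diag x .
\]
Since $M_t\one=x$, a random vector in $\Delta(N)$ satisfies \eqref{eq:law} if
and only if $\E yy^\top=M_t$. Inequality \eqref{eq:linear} says that
$\tr(AM_{\rho^2})\ge0$ for every $k$-copositive $A$. Lemma~\ref{lem:sep} now
provides the law.

If $x=\one/N$, taking traces in $\E yy^\top=M_t$ gives
$(1-t)/N+t=\E\norm y^2\ge1/k$. This is equivalent to $t\ge\rho^2$, and it
applies to $k=1$ as well.

Finally, let $2\le k<N$ and $x\ne\one/N$. Suppose first that $x$ has only
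$N'<N$ nonzero coordinates. Then we may take $t=0$ if $N'\le k$, and
$t=\rho(N',k)^2<\rho^2$ otherwise.

Now let all $x_i$ be positive, and suppose that no $t<\rho^2$ is possible.
For each such $t$, Lemma~\ref{lem:sep} gives a $k$-copositive matrix $A_t$ of
norm one with $\tr(A_tM_t)<0$. A limit point as $t\uparrow\rho^2$ is a nonzero
$k$-copositive matrix $A$ for which \eqref{eq:linear} is an equality. There
are two cases.

If $x^\top Ax<0$, equality holds both in the Cauchy--Schwarz step and in
\eqref{eq:key}. The first makes the $A_{ii}$ equal, and the second then makes
the $x_i$ equal, which is excluded. If $x^\top Ax\ge0$, both terms in
\eqref{eq:linear} vanish. Then $A$ has zero diagonal, its entries are
nonnegative by \eqref{eq:row}, and $x^\top Ax=0$ forces $A=0$. This is also a
contradiction.
\end{proof}

\begin{remark}\label{rem:rhc}
Consider a population with values $Y_1,\ldots,Y_N$, total $Y$, and positive
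size measures $x\in\Delta(N)$. The estimator $\sum_iy_iY_i/x_i$ inspects at
most $k$ units and is unbiased. Its variance is
\[
 \frac{N-k}{N-1}\cdot\frac1k\sum_ix_i\Bigl(\frac{Y_i}{x_i}-Y\Bigr)^2 ,
\]
which is the variance for $k$ draws with replacement multiplied by the usual
finite population correction. The scheme of \cite{rhc} splits the population
at random into groups of sizes $N_1,\ldots,N_k$ and draws one unit from each.
It has $t=(\sum_jN_j^2-N)/(N(N-1))$, which equals $\rho(N,k)^2$ only when all
the $N_j$ are equal. Theorem~\ref{th:law} removes this divisibility
condition. It is an existence statement and does not supply an efficient
sampler.
\end{remark}

The conjecture also holds in the other spaces of constant curvature, where
convex hulls are taken along geodesics.

\begin{corollary}\label{cor:curv}
Let $P$ be a finite subset of a closed ball of radius $R$ in $d$-dimensional
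hyperbolic space, or of radius $R<\pi/2$ in the $d$-dimensional sphere. Let
$a\in\conv P$, $1\le k\le d$ and $\delta=\dist(a,\conv_kP)$. Then,
respectively,
\[
 \tanh\delta\le\rho(d+1,k)\tanh R,\qquad \tan\delta\le\rho(d+1,k)\tan R .
\]
Equality holds at the center of a regular simplex inscribed in the ball.
\end{corollary}

\begin{proof}
Let $o$ be the center of the ball and $\rho=\rho(d+1,k)$. By
Carath\'eodory's theorem we may assume that $P=\{v_1,\ldots,v_N\}$ with
$k<N\le d+1$.

In the hyperboloid model, let $[\cdot,\cdot]$ be the bilinear form with
$[u,v]=\cosh\dist(u,v)$. Write $a=\sum_i\lambda_iv_i$ with $\lambda_i\ge0$,
and put $s_i=\dist(a,v_i)$ and $x_i=\lambda_i\cosh s_i$. Then
$\sum_ix_i=[a,a]=1$. Also $1\le[a,o]\le\cosh R\sum_i\lambda_i$, that is,
$\sum_ix_i/\cosh s_i\ge1/\cosh R$. The map $v\mapsto v/[v,a]-a$ gives the
Klein model centered at $a$. It preserves convex hulls and sends a point at
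distance $s$ from $a$ to a vector of length $\tanh s$. The images $u_i$ of
the $v_i$ satisfy $\sum_ix_iu_i=0$. By Theorem~\ref{th:mean},
\[
 \tanh\delta\le\rho\sum_ix_i\tanh s_i
 \le\rho\Bigl(1-\Bigl(\sum_i\frac{x_i}{\cosh s_i}\Bigr)^2\Bigr)^{1/2}
 \le\rho\tanh R .
\]
The middle step uses that $(\tanh s,1/\cosh s)$ is a unit vector.

On the sphere, $v_i$ is a positive multiple of $o+u_i$, where $u_i\perp o$
and $\norm{u_i}\le\tan R$. The point $a$ is a positive multiple of
$X=o+\sum_ix_iu_i$ for some $x\in\Delta(N)$. Take $y$ from
Theorem~\ref{th:law} and put $Z=o+\sum_iy_iu_i$. Then $\E Z=X$ and
$\E\norm Z^2\le\norm X^2+\rho^2\tan^2R$. Since $Z/\norm Z\in\conv_kP$, we
always have $\ip XZ\le\norm X\norm Z\cos\delta$. Taking expectations shows
that $\cos\delta>0$ and
\[
 \norm X^2\le\cos^2\delta\,\bigl(\norm X^2+\rho^2\tan^2R\bigr).
\]
As $\norm X\ge1$, this gives $\tan\delta\le\rho\tan R$.

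In both geometries the assertion about the regular simplex follows from
\eqref{eq:regular} by central projection onto the tangent space at $o$.
\end{proof}

\section{Partitions}

The same constant appears when many subsets must be chosen at once, as in the
no-dimension Tverberg theorem of \cite{abmt}. Barabanshchikova and Polyanskii
\cite{bp} proved a colorful version with radius $1/\sqrt k$ for classes of $k$
points in the unit ball, and found the sharp bound in terms of the diameter.
Combining their quadratic exchange argument with the bound $\theta_i\le1/2$
on equilibrium weights used in \cite{pinasco}, we obtain the sharp bound in
terms of the radius.

\begin{theorem}\label{th:tverberg}
Let $k,m\ge2$ and $N=km$. Any $N$ points in the unit ball of a real Hilbert
space can be split into $m$ classes of size $k$ whose barycenters lie in a
ball of radius $\rho(N,k)$. For the $N$ vertices of a centered regular simplex
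of circumradius one, no smaller ball meets the convex hulls of all classes of
a partition into $m$ nonempty classes.
\end{theorem}

\begin{proof}
Choose classes of size $k$ whose barycenters $b_1,\ldots,b_m$ minimize
$\sum_i\norm{b_i}^2$. Exchanging a point $u$ of the $i$th class with a point
$v$ of the $j$th does not decrease this sum, so
$k\ip{b_i-b_j}{u-v}\le\norm{u-v}^2$. The variance of the $i$th class is at
most $1-\norm{b_i}^2$. Averaging over $u$ and $v$ therefore gives
\begin{equation}\label{eq:swap}
 (k-1)\norm{b_i-b_j}^2\le2-\norm{b_i}^2-\norm{b_j}^2\qquad(i\ne j).
\end{equation}

Let $q$ be the center and $\tau$ the squared radius of the smallest ball
containing the $b_i$. We may assume $\tau>0$. The center lies in the convex
hull of the contact points. So there is $\theta\in\Delta(m)$ with
$\sum_i\theta_i(b_i-q)=0$ and $\norm{b_i-q}^2=\tau$ whenever $\theta_i>0$. The
triangle inequality gives $\theta_i\le1-\theta_i$. Hence
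$s=\sum_i\theta_i^2$ lies in $[1/m,1/2]$. Multiplying \eqref{eq:swap} by
$\theta_i\theta_j$ and summing over $i<j$, we obtain
\begin{equation}\label{eq:tau}
 (k-1)\tau\le\sum_i\theta_i(1-\theta_i)\bigl(1-\norm{b_i}^2\bigr).
\end{equation}
The right-hand side is at most $1-\sum_i\theta_i\norm{b_i}^2\le1-\tau$, so
$\tau\le1/2$.

Put $g=\sum_i\theta_i^2(b_i-q)=\sum_i\theta_i(\theta_i-1/m)(b_i-q)$. By
convexity of the squared norm,
\[
 \norm g^2\le\tau\sum_i\theta_i(\theta_i-1/m)^2\le\frac\tau2\,(s-1/m).
\]
Since $1-s\ge1/2$,
\[
 \sum_i\theta_i(1-\theta_i)\norm{b_i}^2
 =(1-s)\bigl(\tau+\norm q^2\bigr)-2\ip qg\ \ge\ (1-s)\tau-2\norm g^2 .
\]
Substituting in \eqref{eq:tau} gives
\[
 (k-1)\tau\le(1-1/m)(1-\tau)-(s-1/m)(1-2\tau)\le(1-1/m)(1-\tau).
\]
Thus $\tau\le(m-1)/(N-1)=\rho(N,k)^2$.

For the regular simplex, let the classes have sizes $N_1,\ldots,N_m$, and
take a point $p_j$ in the convex hull of the $j$th class. The coefficient
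vectors $y^j$ of these points have disjoint supports, so
$\norm{p_i-p_j}^2=\frac N{N-1}(\norm{y^i}^2+\norm{y^j}^2)$. Moreover
$\norm{y^j}^2\ge1/N_j$. A ball containing all the $p_j$ therefore has squared
radius at least
\[
 \frac1{m^2}\sum_{i<j}\norm{p_i-p_j}^2
 \ \ge\ \frac{N}{N-1}\cdot\frac{m-1}{m^2}\sum_j\frac1{N_j}
 \ \ge\ \frac{m-1}{N-1}.\qedhere
\]
\end{proof}

The extremal example lies in dimension $N-1$. For $km$ points in $B_2^d$ with
$k\le d+1$, we do not know whether there are always $m$ disjoint classes of
size $k$ whose convex hulls meet a ball of radius $\rho(d+1,k)$. For $k=d+1$
this follows from Tverberg's theorem, and for $km\le d+1$ from
Theorem~\ref{th:tverberg}.

\section*{Use of AI tools}
This paper was written by an AI language model. None of the proofs relies on
machine computation.

\end{document}
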